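\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\inner}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vn}{\emptyset}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Demazure structure from the extremal element]{Demazure structure from the
extremal element of a Kirillov--Reshetikhin crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier, Schilling and Shimozono showed that tensoring the
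Kirillov--Reshetikhin (KR) crystal $B^{r,c_rs}$ with the highest weight vector
of $B(s\La_0)$ produces an affine Demazure crystal, zero arrows included. We
give a short proof of their theorem under fewer assumptions. It starts from the
extremal element of the KR crystal and needs no explicit reduced words,
branching rules or crystal automorphisms. The same proof covers five further
nodes in type $E$.
\end{abstract}

\maketitle

\section{Introduction}

Kirillov--Reshetikhin (KR) crystals $B^{r,s}$ are the crystals of certain
finite-dimensional modules over a quantized affine algebra $U'_q(\geh)$
\cite{HKOTT}. They are known to exist in all nonexceptional types \cite{OS} and
for a number of nodes in the exceptional types (see \cite{BS}). By work of
Chari \cite{C}, Fourier and Littelmann \cite{FL06,FL07} and Naito and Sagaki
\cite{NS}, the crystal $B^{r,c_rs}$ has the classical character of a Demazure
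crystal of level $s$.

The character carries no description of the zero arrows. Taking the classical
result as input, Fourier, Schilling and Shimozono \cite[Theorem 4.4]{FSS}
proved that the Demazure crystal is isomorphic to
$B^{r,c_rs}\otimes u_{s\La_0}$ with all its arrows. They assume that
$B^{r,c_rs}$ has a distinguished element $u$ and admits a certain Dynkin
automorphism, and they construct a path from $u$ to the extremal element $b$ of
weight $c_rs\om_r$. The zero arrows on this path are identified family by
family, by branching the classical components to a subalgebra preserved by the
automorphism. In type $A_{2n}^{(2)}$ they assume a virtual realization instead.
Schilling and Tingley \cite{ST} made the theorem unconditional in nonexceptional
types with the help of the combinatorial models and perfectness results of
\cite{FOS09,FOS10}. The generalizations in \cite{N,LS} take the theorem as their
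starting point. For $B^{r,1}$ there is also a module-theoretic treatment by
Kashiwara \cite{Ka05}.

In this paper we prove the theorem by starting at $b$ (see
Theorem~\ref{T:main}). We raise $b\otimes u_{s\La_0}$ as far as possible with
the operators $e_i$ for $i\ne r$. Everything then reduces to showing that $e_r$
kills the result, and this follows from one use of the tensor product rule
(see Lemma~\ref{L:y}). The element $u$ is obtained rather than assumed. No
automorphism and no list of classical components is needed, and the virtual
realization is used only for the last node of $A_{2n}^{(2)}$.

Several ingredients are borrowed. Passing to a finite type subdiagram that
omits $r$, and finishing by comparison with the classical result, both come from
\cite{FSS}. That proof also embeds a component for this subdiagram in a tensor
square. We apply Kashiwara's doubling map \cite{Ka96} to a different subdiagram,
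one that contains $r$. In the language of paths this folds a straight line at
its midpoint, in the spirit of Littelmann's proof of the PRV conjecture
\cite{L94}. Monomials like the one in Lemma~\ref{L:y} occur in the existence
proofs \cite{OS,BS}.

Section~\ref{S:notation} fixes notation. Section~\ref{S:crystal} collects the
standard facts on crystals that we use and states the assumptions. The proof
occupies Section~\ref{S:main}, which ends with the additional nodes of type $E$.

\section{Notation and basics}\label{S:notation}

\subsection{Affine Kac--Moody algebras}
We follow \cite{Kac}. The affine algebra $\geh$ has node set
$I=\{0,1,\dots,n\}$, Cartan integers $a_{ij}=\inner{\al_i^\vee}{\al_j}$, labels
$a_i$ and $a_i^\vee$ with $a_0^\vee=1$, null root $\delta=a_0\al_0+\theta$,
weight lattice $P$ and Weyl group $W$. A proper subset $J\subset I$ gives a
semisimple subalgebra $\geh_J$, with Weyl group $W_J$ and longest element $w_J$.
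For $J=I\setminus\{0\}$ we write $\geh_0$, $W_0$ and $w_0$.

Unless $\delta$ is displayed, weights are taken in
$P'=P/\Z(\delta/a_0)=\bigoplus_i\Z\La_i$. The level of $\La_i$ is $a_i^\vee$,
and each $W$-orbit of positive level contains exactly one dominant weight. We
identify the weight lattice $P_0$ of $\geh_0$ with the level zero part of $P'$
by $\om_i=\La_i-a_i^\vee\La_0$. It carries a $W$-invariant Euclidean norm
$|\cdot|$, related to the invariant form on $P$ by
\begin{equation}\label{E:norm}
(\zeta\mid\zeta)=|\nu|^2+2sk\qquad
\text{for $\zeta=s\La_0+\nu+k\delta$ with $\nu\in P_0$.}
\end{equation}

\subsection{Translations and special nodes}
Let $c_r=\max(1,a_r/a_r^\vee)$ for $r\ne0$. Let $I^0$ be the set of
\textit{special} nodes, that is, the orbit of $0$ under the automorphisms of the
Dynkin diagram. A special node $r\neq 0$ has $c_r=a_r^\vee=1$.

Fix $r\in I\setminus\{0\}$ and $s\in\Z_{>0}$ for the rest of the paper, and put
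\begin{equation*}
\mu=c_rs\om_r,\qquad K=I\setminus\{r\}.
\end{equation*}
Let $\om_r^*=-w_0\om_r$. In the extended affine Weyl group, factor the
translation $t_{-c_r\om_r^*}$ as $w\tau$, with $w\in W$ and $\tau$ a Dynkin
automorphism. Applying both sides to $s\La_0$ gives
\begin{equation}\label{E:wtau}
w(s\La_{\tau(0)})=w_0(\mu+s\La_0).
\end{equation}
This is all we need to know about $w$ and $\tau$.

\section{Crystals}\label{S:crystal}

\subsection{Regular crystals}
As usual $\ve_i(c)$ and $\vp_i(c)$ count how often $e_i$ and $f_i$ can be applied
to $c$ without reaching $\vn$. We set $\ve(c)=\sum_i\ve_i(c)\La_i$ and
$\vp(c)=\sum_i\vp_i(c)\La_i$, so that $\wt(c)=\vp(c)-\ve(c)$. We use the tensor
product convention of \cite{FSS}. On $c\otimes c'$, the operator $e_i$ acts on
the left factor if $\ve_i(c)>\vp_i(c')$, the operator $f_i$ acts on the left
factor if $\ve_i(c)\ge\vp_i(c')$, and otherwise they act on the right factor.
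Thus
\begin{equation}\label{E:phi}
\vp_i(c\otimes c')=\vp_i(c)+\max\bigl(0,\vp_i(c')-\ve_i(c)\bigr).
\end{equation}

Let $B(\La)$ be the highest weight crystal with highest weight vector $u_\La$,
and $B_J(\La)$ its analogue for $\geh_J$. A crystal is \textit{regular} if its
$J$-components are of the form $B_J(\La)$ whenever $|J|=2$. Highest weight
crystals are regular, and so are tensor products of regular crystals. We use two
standard properties of a regular crystal.
\begin{enumerate}
\item[(R1)] Let $J\subseteq I$. If $e_iz=\vn$ for all $i\in J$, then the
$J$-component of $z$ is isomorphic to $B_J(\wt(z))$
\cite[Proposition 2.4.4]{KMN}.
\item[(R2)] If $i\ne j$ and $e_ic\ne\vn$, then $\ve_j(e_ic)\ge\ve_j(c)$ and
$\vp_j(e_ic)\le\vp_j(c)$.
\end{enumerate}
By (R1), for $J\ne I$ a finite regular crystal is a disjoint union of crystals
$B_J(\nu)$. The same then holds for its tensor product with any $B(\La)$.

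\begin{remark}
Property (R1) is often quoted with the hypothesis that lowering operators
generate the component from $z$. This is automatic. Let $C_\beta$ consist of the
elements $f_{i_1}\dotsm f_{i_k}z$ with $i_t\in J$ and $\sum_t\al_{i_t}=\beta$ in
$P$. Then $e_iC_\beta\subset C_{\beta-\al_i}\cup\{\vn\}$ for $i\in J$, by
induction on $k$. Indeed, for $c\in C_{\beta-\al_j}$ the induction hypothesis
places the $\{i,j\}$-highest weight vector above $c$ in the appropriate
$C_\gamma$, and $e_if_jc$, if defined, is obtained from that vector by lowering.

Property (R2) can be read off the path model \cite{L95}. There $e_i$ adds
$g(t)\al_i$ to a path $\pi(t)$, with $g$ nondecreasing and $g(0)=0$, while
$\ve_j$ and $\vp_j$ are the maxima of $\inner{\al_j^\vee}{-\pi(t)}$ and
$\inner{\al_j^\vee}{\pi(1)-\pi(t)}$.
\end{remark}

\subsection{Extremal elements and doubling}
Let $J\ne I$. Kashiwara's similarity map $B_J(\nu)\to B_J(2\nu)$
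\cite[Theorem 3.1]{Ka96}, followed by the inclusion of $B_J(2\nu)$ in the tensor
square, is a map $\Delta:B_J(\nu)\to B_J(\nu)\otimes B_J(\nu)$ that doubles
weights. With $\Delta(\vn)=\vn$ it satisfies
\begin{equation}\label{E:double}
\Delta(e_ic)=e_i^2\Delta(c),\qquad \vp_i(\Delta(c))=2\vp_i(c)
\qquad\text{for $i\in J$.}
\end{equation}

\begin{lemma}\label{L:ext}
In a finite regular crystal with weights in $P_0$, let $c$ be an element whose
weight has maximal norm. Then for every $i\in I$ one of $\ve_i(c)$ and
$\vp_i(c)$ is zero. Moreover, for $J\ne I$ the map $\Delta$ on the $J$-component
of $c$ satisfies $\Delta(c)=c\otimes c$.
\end{lemma}
\begin{proof}
Let $\nu$ be the highest weight of the $J$-component. Then $\wt(c)$ lies in the
convex hull of $W_J\nu$ and has norm at least $|\nu|$, so it lies in $W_J\nu$.
For $J=\{i\}$ this is the first assertion. In general it shows that $c\otimes c$
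is the only element of weight $2\,\wt(c)$ in the tensor square of the component.
\end{proof}

\subsection{Demazure crystals}
Let $\La$ be dominant of positive level and let $v\in W$. The Demazure module
$V_v(\La)$ is generated under the positive part of $U_q(\geh)$ by the vector of
weight $v\La$ in $V(\La)$. By \cite[Proposition 3.2.3]{Ka93} its crystal is
\begin{equation}\label{E:Dem}
B_v(\La)=\{f_{i_1}^{m_1}\dotsm f_{i_k}^{m_k}u_\La\mid m_t\ge0\}\setminus\{\vn\}
\end{equation}
for any reduced word $v=s_{i_1}\dotsm s_{i_k}$. It depends on $v$ only through
the image of $v\La$ in $P'$, because \eqref{E:norm} and the invariance of the
form determine the coefficient of $\delta$. We are concerned with
\begin{equation*}
D=D(c_r\om_r,s)=B_w(s\La_{\tau(0)}).
\end{equation*}

\subsection{KR crystals}
Write $B=B^{r,c_rs}$. It is a finite crystal with weights in $P_0$.

\begin{assumption}\label{A:KR}
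We require the following of $B$.
\begin{enumerate}
\item It is regular.
\item It has the same $\geh_0$-character as $D$.
\item If $\geh=A_{2n}^{(2)}$ and $r=n$, it is the virtual crystal of \cite{OSS}.
\end{enumerate}
\end{assumption}

All three are among the hypotheses of \cite{FSS} (Assumption 1 and Remark 2
there). As in that paper, (1) forces $n\ge2$, and for $n\ge2$ it holds for the
crystal of any finite-dimensional module. Item (2) is the classical result
recalled in the introduction. The construction in (3) is spelled out where it is
used.

\begin{lemma}\label{L:b}
The crystal $B$ has an element $b$ of weight $\mu$, and no weight of $B$ has
larger norm. Consequently
\begin{equation}\label{E:b}
\ve(b)=c_ra_r^\vee s\La_0,\qquad \vp(b)=c_rs\La_r.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{E:wtau} the generator of the Demazure module has weight
$\eta=s\La_0+w_0\mu+k_0\delta$ for some $k_0$. So $w_0\mu$, and hence $\mu$, is a
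weight of $B$. Any weight $\zeta=s\La_0+\nu+k\delta$ of $D$ is $\eta$ plus a sum
of simple roots, so $k\ge k_0$. Also $(\zeta\mid\zeta)\le(\eta\mid\eta)$ by
\cite[Proposition 11.4]{Kac}. Now \eqref{E:norm} gives $|\nu|\le|\mu|$, and
\eqref{E:b} follows from Lemma~\ref{L:ext}.
\end{proof}

\section{From the KR crystal to the Demazure crystal}\label{S:main}

The two lemmas of this section produce an element above $b$ that is killed by
$f_r$. They are needed only when $r\notin I^0$. In that case $\geh$ is not of type
$A_n^{(1)}$, so the Dynkin diagram is a tree. Let $0=j_0,j_1,\dots,j_\ell=r$ be
the path from $0$ to $r$ in it, and set
\begin{equation*}
J=\{j_0,\dots,j_\ell\},\qquad m_0=s,\qquad
m_k=|a_{j_kj_{k-1}}|\,m_{k-1}\quad(1\le k\le\ell).
\end{equation*}
Define the node $0^*\in K$ by $w_K\al_0=-\al_{0^*}$.

\begin{lemma}\label{L:diagram}
Let $r\notin I^0$, and suppose that $c_r\om_r=\theta$ or that $\geh$ is
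nonexceptional. Then
\begin{equation}\label{E:data}
c_ra_r^\vee=2,\qquad m_\ell=c_rs,\qquad a^\vee_{0^*}=1.
\end{equation}
Moreover $J\ne I$ unless $\geh=A_{2n}^{(2)}$ and $r=n$.
\end{lemma}
\begin{proof}
If $\geh$ is exceptional, then $c_r\om_r=\theta=-\al_0$ in $P'$. Pairing with the
simple coroots shows that $c_ra_r^\vee=2$, that $r$ is the only neighbor of $0$,
and that $|a_{r0}|=c_r$. Hence $J=\{0,r\}$ and $0^*=0$.

Otherwise we read the claims off the diagrams. For $C_n^{(1)}$, and for
$B_n^{(1)}$ with $r=n$, we have $(c_r,a_r^\vee)=(2,1)$, one factor
$|a_{j_kj_{k-1}}|$ is $2$, and the others are $1$. In the remaining cases
$(c_r,a_r^\vee)=(1,2)$ and all factors are $1$. For $B_n^{(1)}$, $D_n^{(1)}$ and
$A_{2n-1}^{(2)}$ the nodes $0,\dots,r-1$ form a diagram $D_r$ with spin nodes $0$
and $1$, so $0^*\in\{0,1\}$ and $1\notin J$. For the other three families they
form a diagram $B_r$ or $C_r$, so $0^*=0$, and $J=\{0,\dots,r\}$. Among these
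three, $n$ is nonspecial only for $A_{2n}^{(2)}$.
\end{proof}

\begin{lemma}\label{L:y}
In the situation of Lemma~\ref{L:diagram}, the element
\begin{equation*}
y=e_{j_{\ell-1}}^{m_{\ell-1}}\dotsm e_{j_1}^{m_1}e_0^{s}\,b
\end{equation*}
is not $\vn$, and $\vp_r(y)=0$.
\end{lemma}
\begin{proof}
Suppose first that $J\ne I$. Define $b_0=b$ and $b_{k+1}=e_{j_k}^{2m_k}b_k$ for
$0\le k<\ell$. By \eqref{E:data} and the definition of $m_k$, the weights
$\mu_k=\mu+2\sum_{t<k}m_t\al_{j_t}$ satisfy
\begin{equation*}
\inner{\al_{j_k}^\vee}{\mu_k}=-2m_k\quad(0\le k<\ell),\qquad
\inner{\al_r^\vee}{\mu_\ell}=c_rs-2m_\ell=-c_rs.
\end{equation*}
Hence each $b_{k+1}$ is defined and has weight $\mu_{k+1}=s_{j_k}\mu_k$. In
particular $|\mu_\ell|=|\mu|$, so Lemma~\ref{L:ext} gives $\vp_r(b_\ell)=0$ and
$\ve_r(b_\ell)=c_rs=\vp_r(b)$. By \eqref{E:phi}, $\vp_r(b_\ell\otimes b)=0$.

Now apply $\Delta$ on the $J$-component of $b$. We have $\Delta(b)=b\otimes b$ by
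Lemma~\ref{L:ext}. Since $\vp_i(b)=0$ for $i\ne r$, the operators
$e_{j_k}^{2m_k}$ act on the left factor. By \eqref{E:double},
$\Delta(y)=b_\ell\otimes b$. Thus $y\ne\vn$ and $2\vp_r(y)=0$.

For $\geh=A_{2n}^{(2)}$ and $r=n$, the virtual embedding takes the place of
$\Delta$. Let $A$ be the crystal $B^{n,s}$ of type $A_{2n-1}^{(1)}$, which
consists of the $n\times s$ semistandard tableaux on $\{1,\dots,2n\}$. Write
$[S]$ for the tableau whose columns all equal the set $S$, and let
$c=[\{1,\dots,n\}]$. Assumption~\ref{A:KR}~(3) realizes $B$ inside $A\otimes A$
with $b=c\otimes c$, where $e_0$ acts as $e_0$ and $e_i$ acts as $e_ie_{2n-i}$ for
$1\le i\le n$, and likewise for the $f_i$.\footnote{See also
\cite[Section 2.4]{OSS18}. The operator $f_0^2$ printed in the proof of
\cite[Lemma 4.3]{FSS} should read $f_0$, as in the computation that follows it
there.}
The weights of the $[S]$ have maximal norm, so Lemma~\ref{L:ext} applies to them.
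Thus $\vp(c)=s\La_n$, and $e_i^s$ replaces $i+1\in S$ by $i$ whenever $i\notin S$
(indices modulo $2n$). All $m_k$ equal $s$, and again the operators act on the
left factor, giving $y=c'\otimes c$ with $c'=[\{1,\dots,n-1,n+1\}]$. Since
$\vp_n(c')=0$ and $\ve_n(c')=s=\vp_n(c)$, formula \eqref{E:phi} shows that $f_n$
kills $y$.
\end{proof}

We can now prove \cite[Theorem 4.4]{FSS}, together with the existence and
uniqueness of the element $u$ that is assumed there.

\begin{theorem}\label{T:main}
Let $B^{r,c_rs}$ satisfy Assumption~\ref{A:KR}, where $r$ is special, or
$c_r\om_r=\theta$, or $\geh$ is nonexceptional. Then $B^{r,c_rs}$ has a unique
element $u$ with $\ve(u)=s\La_0$, and $\vp(u)=s\La_{\tau(0)}$. There is an
isomorphism of affine crystals
\begin{equation*}
\psi:B(s\La_{\tau(0)})\longrightarrow B^{r,c_rs}\otimes B(s\La_0),\qquad
\psi(u_{s\La_{\tau(0)}})=u\otimes u_{s\La_0},
\end{equation*}
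and it maps the full subcrystal $D(c_r\om_r,s)$ onto the full subcrystal
$B^{r,c_rs}\otimes u_{s\La_0}$.
\end{theorem}
\begin{proof}
Put $\xi=u_{s\La_0}$ and $X=B\otimes\xi$. By the tensor product rule,
$X\cup\{\vn\}$ is stable under all $e_i$ and under the $f_i$ with $i\ne0$. By
\eqref{E:phi} and \eqref{E:b}, $\vp_i(b\otimes\xi)=0$ for all $i\in K$. So
$b\otimes\xi$ is the lowest weight vector of its $K$-component $C$. It follows
that $C\subset X$, and that the $K$-highest weight vector $z$ of $C$ has weight
\begin{equation*}
\La=w_K(\mu+s\La_0).
\end{equation*}

We claim that $e_rz=\vn$. If $r$ is special, then $\ve(b)=s\La_0$, so every $e_i$
kills $b\otimes\xi$ and $z=b\otimes\xi$. Otherwise $\ve_0(b)=2s$, so the operators
that take $b$ to $y$ also take $b\otimes\xi$ to $y\otimes\xi$. Thus
$y\otimes\xi\in C$, and $\vp_r(y\otimes\xi)=0$ by Lemma~\ref{L:y}. As $z$ is
reached from $y\otimes\xi$ by operators $e_i$ with $i\ne r$, (R2) gives
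$\vp_r(z)=0$. On the other hand $\mu+s\La_0=c_rs\La_r-s\La_0$, whence
$\La=s\La_{0^*}+k\La_r$ for some $k$. Comparing levels with the help of
\eqref{E:data} gives $k=0$. So $\ve_r(z)=\vp_r(z)=0$, as claimed.

Therefore $z$ is a highest weight vector and $\La$ is dominant. By
\eqref{E:wtau} we have $w_0w_K\La=w(s\La_{\tau(0)})$. Hence
\begin{equation*}
\La=s\La_{\tau(0)}\qquad\text{and}\qquad D=B_{w_0w_K}(\La).
\end{equation*}
By (R1) there is an isomorphism $\psi$ from $B(\La)$ onto the component of $z$ in
$B\otimes B(s\La_0)$. A word for $w_0$ followed by a word for $w_K$ contains a
reduced word for $w_0w_K$ as a subword. By \eqref{E:Dem}, each element of
$\psi(D)$ is thus obtained from $z$ by operators $f_i$ with $i\in K$, followed by
operators $f_i$ with $i\ne0$. The former stay in $C$ and the latter stay in $X$.
So $\psi(D)\subset X$, and $|D|=|B|$ forces
\begin{equation*}
\psi(D)=X.
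\end{equation*}

If $c\otimes v\in B\otimes B(s\La_0)$ and $e_iv\ne\vn$, then some power of $e_i$
takes $c\otimes v$ to an element $c'\otimes e_iv$. Repeating this, we can raise
any element into $X$. Hence $\psi$ is surjective.

Finally write $z=u\otimes\xi$. Since $z$ is a highest weight vector,
$\ve_0(u)\le s$ and $\ve_i(u)=0$ for $i\ne0$. The condition $\ve_0(c)\ge s$ on
$c\otimes\xi$ holds for $c=b$. It is preserved by $e_0$, which acts only when
$\ve_0(c)>s$, and by the other $e_i$ because of (R2). So $\ve(u)=s\La_0$, and
$\vp(u)=\wt(u)+s\La_0=\La$. Any $u'$ with $\ve(u')=s\La_0$ gives a highest weight
vector $u'\otimes\xi$ in a crystal isomorphic to $B(\La)$, so $u'=u$.
\end{proof}

\begin{example}
Take type $D_n^{(1)}$ with $n\ge6$ and $r=4$, so that $J=\{0,2,3,4\}$ and
$y=e_3^se_2^se_0^s\,b$. In the standard coordinates $b$ has weight
$s(1,1,1,1,0,\dots)$ and $b_3$ has weight $s(-1,1,1,-1,0,\dots)$. The weight
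$s(0,1,1,0,0,\dots)$ of $y$ is their midpoint. Raising further gives
$u=e_0^se_2^se_1^s\,y$, of weight zero.
\end{example}

The restriction on $r$ entered only through the conclusions of
Lemma~\ref{L:diagram}. These hold at five more nodes, for which the KR crystals
exist by \cite{BS}. We obtain the following cases of the extension to all nodes
that is expected in \cite{FSS,ST,LS}.

\begin{corollary}
Under Assumption~\ref{A:KR}, the conclusion of Theorem~\ref{T:main} also holds for
$r=3,5$ in type $E_6^{(1)}$, for $r=2,6$ in type $E_7^{(1)}$, and for $r=1$ in
type $E_8^{(1)}$, in Bourbaki's labeling.
\end{corollary}
\begin{proof}
Here $c_r=1$ and $a_r^\vee=2$. The diagram is simply laced and is not a path, so
$m_\ell=s$ and $J\ne I$. In the order listed, the component of $0$ in $K$ has type
$A_5$, $A_5$, $A_7$, $D_6$, $D_8$, and $0^*$ is the special node $6$, $1$, $7$,
$0$, $0$.
\end{proof}

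\end{document}
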